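\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\def\E{\mathbb E}\def\P{\mathbb P}\def\R{\mathbb R}\def\II{\mathbb I}
\def\Ric{\mathrm{Ric}}\def\Hess{\mathrm{Hess}}\def\Var{\mathrm{Var}}
\def\supp{\mathrm{supp}\,}\def\d{\mathrm d}\def\e{\mathrm e}
\def\nn{\nabla}\def\pp{\partial}\def\vv{\varepsilon}\def\si{\sigma}
\def\<{\langle}\def\>{\rangle}
\def\F{\mathscr F}\def\ZZ{\mathscr Z}\def\RR{\mathscr R}\def\SS{\mathscr S}

\title{\bf Two-Sided Bounds on Curvature and Second Fundamental Form without Exponential Integrability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider the (reflecting) diffusion generated by $\Delta+Z$ on a complete Riemannian manifold. We prove that pointwise bounds on the norms of the Bakry-Emery curvature and the second fundamental form imply gradient, log-Sobolev and Poincar\'e inequalities on the path space, with no integrability or non-explosion assumption. Conversely, the $L^q$ gradient inequality implies these bounds for each $q\in[1,\infty)$, unless its right-hand side is always infinite. This strengthens a theorem of Wang and Wu, and corrects it: at a boundary, parallel transport has to be replaced by a product of tangential projections. For pinched bounds, the inequalities need no integrability when $Z$ is a gradient, and a counterexample shows that they can fail for general $Z$.
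\end{abstract}

\section{Introduction}

Throughout, $M$ is a connected complete Riemannian manifold of dimension $d$, whose boundary $\pp M$ may be empty, $N$ is the inward unit normal, and $L=\Delta+Z$ with $Z$ of class $C^1$. We regard the Bakry-Emery curvature and the second fundamental form as endomorphisms of $TM$ and $T\pp M$,
$$\<v,\Ric_Zw\>=\Ric(v,w)-\<\nn_vZ,w\>,\qquad \<v,\II w\>=-\<\nn_vN,w\>,$$
and $\|\cdot\|$ denotes the operator norm.

Naber \cite{N} discovered that a uniform bound on $\|\Ric_Z\|$ is equivalent to gradient and functional inequalities on the path space; see also \cite{HN}. Wang and Wu \cite[Theorem 1.1]{WW} gave a version for variable bounds $K$ on $\Ric_Z$ and $\si$ on $\II$. They take exponents in $[1,2]$, and assume non-explosion together with
\begin{equation}\label{DE}
\E\,\e^{(2+\vv)\int_0^T\{K(X_s)\d s+\si(X_s)\d l_s\}}<\infty .
\end{equation}
Pinched bounds were then studied by Cheng and Thalmaier \cite{CT1,CT2} and by Wu \cite{Wu}. For variable bounds these works also assume non-explosion and a moment condition of order $2+\vv$, or else restrict to test functions supported on paths in a fixed ball. More recently, Cheng and Lin \cite{CL} estimated $\nn P_tf$ under unbounded lower curvature bounds, assuming non-explosion and polynomial moments. Our aim is to remove \eqref{DE} and non-explosion for the usual cylindrical functions, and to cover all exponents $q\ge 1$.

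Let $X_t$ be the reflecting $L$-diffusion, with horizontal lift $U_t$, boundary local time $l_t$ and lifetime $\zeta$:
$$\d X_t=\sqrt2\,U_t\circ\d W_t+Z(X_t)\d t+N(X_t)\d l_t,\qquad t<\zeta .$$
We write $\F_t$ for the augmented filtration of the Brownian motion $W$, and $\E_x$ for the expectation when $X_0=x$. Functions of $X_t$ are set to zero for $t\ge\zeta$, and $P_tf(x)=\E_xf(X_t)$. \emph{We always identify $T_{X_t}M$ with $\R^d$ through $U_t$}, so that parallel transport becomes the identity.

Let $\ZZ=\{t<\zeta:X_t\in\pp M\}$ be the set of contact times. Let $\pi_t$ be the orthogonal projection onto $T_{X_t}\pp M$ if $t\in\ZZ$, and $\pi_t=I$ otherwise. Define
\begin{equation}\label{PI}
\Pi_{s,t}=\lim\pi_{r_1}\pi_{r_2}\cdots\pi_{r_k},
\end{equation}
where the finite set $\{r_1<\dots<r_k\}\subset\ZZ\cap[s,t]$ becomes dense in $\ZZ\cap[s,t]$. The limit exists by Lemma \ref{L1}. It involves neither $\Ric_Z$ nor $\II$, and it equals $I$ if the path avoids $\pp M$ during $[s,t]$.

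Let $\F C_T^\infty$ consist of the functions $F=c+f(X_{t_1},\dots,X_{t_m})$ with $c\in\R$, $0<t_1<\dots<t_m\le T$ and $f\in C_0^\infty(M^m)$. Given $K\in C(M;[0,\infty))$ and $\si\in C(\pp M;[0,\infty))$, put
\begin{gather*}
A_t=\int_0^{t\wedge\zeta}\{K(X_r)\d r+\si(X_r)\d l_r\},\qquad D_sF=\sum_{t_i>s}\Pi_{s,t_i}\nn_if(X_{t_1},\dots,X_{t_m}),\\
\Gamma_s(F)=|D_sF|+\int_s^T|D_rF|\,\e^{A_r-A_s}\,\d A_r .
\end{gather*}
With $\mu(\d r)=\e^{A_r}\d A_r$, H\"older's inequality gives
$$\Gamma_s(F)^q\le\Lambda_{s,q}(F):=\big(1+\mu([s,T])\big)^{q-1}\Big(|D_sF|^q+\int_s^T|D_rF|^q\mu(\d r)\Big).$$
For $\pp M=\emptyset$, $\Lambda_{s,q}$ is the integrand used in \cite{WW}. Finally, for $q\ge1$ consider the condition
\begin{equation}\tag{I$_q$}
\E_x\big[\e^{qA_T}1_O(X_T)\big]<\infty\ \text{ for some $x\in M$, $T>0$ and open $O\ne\emptyset$}.
\end{equation}

\begin{thm}\label{T1}
Let $q\in[1,\infty)$. In the following statements, the inequalities are required for all $x\in M$, $T>0$ and $F\in\F C_T^\infty$, and their right-hand sides may be infinite.
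\begin{enumerate}
\item[$(1)$] $\|\Ric_Z\|\le K$ on $M$, and $\|\II\|\le\si$ on $\pp M$.
\item[$(2)$] For $f\in C_0^\infty(M)$ and $a\in T_xM$,
$$|a+\nn P_Tf(x)|^q\le\E_x\Big[\Big(|a+\Pi_{0,T}\nn f(X_T)|+(\e^{A_T}-1)|\nn f(X_T)|\Big)^q\Big].$$
\item[$(3)$] $|\nn_x\E_xF|^q\le\E_x[\Gamma_0(F)^q]$.
\item[$(4)$] For $0\le s_0<s_1\le T$ and $G_s=\E_x(F^2|\F_s)$,
$$\E_x[G_{s_1}\log G_{s_1}]-\E_x[G_{s_0}\log G_{s_0}]\le4\int_{s_0}^{s_1}\E_x[\Gamma_s(F)^2]\,\d s .$$
\item[$(5)$] For $0\le t\le T$, $\ \Var_x\big(\E_x(F|\F_t)\big)\le2\int_0^t\E_x[\Gamma_s(F)^2]\,\d s$.
\end{enumerate}
Then $(1)$ implies $(2)$--$(5)$, with no further assumption.

Conversely, each of $(2)$, $(3)$ implies $(1)$ under $({\rm I}_q)$, and each of $(4)$, $(5)$ implies $(1)$ under $({\rm I}_2)$. The converse remains true when $\Gamma_0^q$ and $\Gamma_s^2$ are replaced by the larger quantities $\Lambda_{0,q}$ and $\Lambda_{s,2}$.
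\end{thm}

\paragraph{Remark 1.1.}
(i) Condition (I$_q$) says precisely that the right-hand side of (2) is finite for some $x,T,a$ and some non-constant $f$. Thus \emph{either $(2)$ is vacuous, or it is equivalent to $(1)$}. For $q\le2$, (I$_q$) follows from \eqref{DE}.

The condition cannot be dropped from the converse. On $\R^d$, take $K=(|x|^4-1)^+$ and a compactly supported $Z$ with $\nn Z(0)\ne0$. An excursion to distance $R$ has probability at least $\e^{-CR^2}$ and gains a factor $\e^{cR^4}$. Hence (2)--(5) hold trivially, while (1) fails.

(ii) The projections cannot be omitted. In \cite{WW} the inequalities are stated with $I$ in place of $\Pi$, and in that form they are false. Take $M=[0,1]$, $Z=0$, $K=\si=0$, and $F=X_T-X_t$ with $0<t<T$. Without $\Pi$, the gradient of $F$ vanishes for $s<t$. But $\E(F|\F_t)=(P_{T-t}\mathrm{id}-\mathrm{id})(X_t)$ is not constant, so (5) fails. The second inequality of \cite[Theorem 1.1(2)]{WW}, at $x=0$ with $f=\mathrm{id}$, reads $1\le2^{-q}$. Approximating $\mathrm{id}$ by Neumann functions gives a counterexample to the implication (i)$\Rightarrow$(ii) of \cite[Theorem 3.1]{CT1} as well. All these references are to the arXiv versions.

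(iii) If $Z$ is not a gradient, the operator norm in (1) cannot be replaced by the quantity $\sup_{|v|=1}|\<v,\Ric_Zv\>|$ used in \cite{WW}. For $Z(z)=\mathrm iz$ on $\mathbb C$ that supremum is zero, while (2) with $K=0$, $a=-2\nn f$ and (cut-off) linear $f$ would give $|2-\e^{-\mathrm iT}|\le1$. Bounds on the quadratic form alone are included in Section 3.

\medskip
Section 2 contains the proof of Theorem \ref{T1}. In Section 3 we treat pinched bounds, where the need for an integrability condition turns out to depend on the drift.

\section{Proof}

We use the following standard facts; see \cite{LSU} and \cite[Chapter 3]{W}. A function $f$ is called Neumann if $Nf=0$ on $\pp M$.

\smallskip\noindent(S1) The diffusion has a positive continuous transition density $p_t(x,y)$, and $\E_x\int_0^t\phi(X_s)\d l_s=\int_0^t\int_{\pp M}p_s(x,y)\phi(y)\,\d y\,\d s$. Suppose $u$ is bounded and $u(t-s,X_s)$ is a martingale until $X$ leaves an open set. Then $u$ solves $\pp_tu=Lu$, $Nu=0$ classically on that set. By the Schauder estimates, bounded pointwise convergence of such solutions implies locally uniform convergence of their gradients.

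\smallskip\noindent(S2) Fix a smooth proper function $\rho\ge0$ with $|\nn\rho|\le1$. Every compact subset of $M$ has a neighbourhood $\hat M$ which is a compact manifold with smooth boundary: round off the corners of a sublevel set of $\rho$. We call $\hat M$ a \emph{compact model}, and mark its objects with a hat. The two diffusions agree until they leave the relative interior of $\hat M$.

The exit time $\tau$ from a neighbourhood of $x$ satisfies $\P_y(\tau\le t)=O(t^k)$ for all $k$, uniformly for $y$ near $x$. By the Schauder estimates, for a model around $x$ and bounded $h$,
\begin{equation}\label{LOC}
\nn P_th(x)-\nn\hat P_th(x)=O(t^k)\quad\text{for all }k .
\end{equation}

\noindent(S3) Let $M$ be compact. Let $b$ be smooth, positive in the interior, and equal to the distance to $\pp M$ near $\pp M$. Skorokhod's formula gives
$$l_t=\sup_{s\le t}\Big(b(X_0)+\sqrt2\int_0^s\<\nn b(X_r),\d W_r\>+\int_0^sLb(X_r)\d r\Big)^-.$$
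Hence $l$ has all exponential moments, and $l,X,U$ are $\frac25$-H\"older. For $X_0\in\pp M$ we have $l_t>0$ for $t>0$, $\|l_t\|_{L^p}=O(\sqrt t)$ and $\E l_t\sim2\sqrt{t/\pi}$. For interior $X_0$, $\|l_t\|_{L^p}=O(t^k)$ for all $k$.

\medskip
The multiplicative functional of a reflecting diffusion is due to Airault, Ikeda--Watanabe and Hsu; see \cite{IW,H}. We need a two-parameter pathwise version, so we construct it directly. Products of projections, and an estimate like \eqref{THREE}, were used by Burdzy and Lee \cite{BL} in Euclidean domains. We combine them with Young's point-removal argument \cite{Y}.

\begin{lem}\label{L1}
Almost surely, the limit \eqref{PI} exists for all $s\le t<\zeta$, with $\|\Pi_{s,t}\|\le1$ and $\Pi_{s,t}=\Pi_{s,r}\Pi_{r,t}$ for $s\le r\le t$. Moreover, locally uniformly in time,
\begin{equation}\label{SHORT}
\sup_{r\in\ZZ\cap[s,t]}\|\Pi_{s,t}-\pi_r\|\to0\quad\text{as }t-s\to0 .
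\end{equation}
\end{lem}

\begin{proof}
We may work in a compact model and on a bounded time interval; constants depend on the path. The local times of the semimartingale $b(X)$ are bounded in the space variable. So the occupation formula gives $\mathrm{Leb}\{t:b(X_t)\le\delta\}\le C\delta$, and in particular $\ZZ$ is Lebesgue null. A gap of $\ZZ$ of length at least $h$ contains an interval of length $h$ on which $b(X)\le Ch^{2/5}$. Hence there are at most $Ch^{-3/5}$ such gaps, and $\sum_{\text{gaps }J}|J|^{2/3}<\infty$.

For $a\le c$ in $\ZZ$, let $\omega(a,c)$ be the part of this sum coming from gaps in $[a,c]$. Then $\omega$ is additive, $(c-a)^{2/3}\le\omega(a,c)$, and $\vv_\delta:=\sup_{c-a\le\delta}\omega(a,c)\to0$ as $\delta\to0$. The vectors $n_t=N(X_t)\in\R^d$ therefore satisfy $|n_a-n_c|\le C\omega(a,c)^{3/5}$. For $a\le r\le c$ in $\ZZ$,
\begin{equation}\label{THREE}
\|\pi_a\pi_r\pi_c-\pi_a\pi_c\|=|\pi_an_r|\,|\pi_cn_r|\le C\omega(a,r)^{3/5}\omega(r,c)^{3/5}.
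\end{equation}
Write $\Pi^J$ for the ordered product over a finite set $J\subset\ZZ$. If $J$ has endpoints $a,c$ and $k$ further points, one of the latter has neighbours $r',r''$ with $\omega(r',r'')\le2\omega(a,c)/k$. Remove it and iterate. Since all factors are contractions and $\sum k^{-6/5}<\infty$,
\begin{equation}\label{YOUNG}
\|\Pi^J-\pi_a\pi_c\|\le C\omega(a,c)^{6/5}.
\end{equation}

Now let $J\subset J'\subset\ZZ\cap[s,t]$ be finite, with $J$ $\delta$-dense in $\ZZ\cap[s,t]$. Between consecutive points $a<c$ of $J$, the points of $J'$ form two clusters, within $\delta$ of $a$ and of $c$ respectively. Apply \eqref{YOUNG} to each cluster, and then \eqref{THREE} twice. This gives
$$\|\Pi^{J'\cap[a,c]}-\pi_a\pi_c\|\le C\vv_\delta^{1/5}\omega(a,c).$$
The points of $J'$ outside the convex hull of $J$ cause an error at most $C\vv_\delta^{3/5}$. Using $\pi_a^2=\pi_a$ and summing, we get $\|\Pi^{J'}-\Pi^J\|\le C\vv_\delta^{1/5}$. Comparing two sets with their union proves convergence. The other assertions follow from the definition and \eqref{YOUNG}.
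\end{proof}

Let $R$ and $R^\pp$ be continuous fields of endomorphisms of $TM$ and $T\pp M$, with $R^\pp N:=0$. Put $\d\RR_t=R(X_t)\d t+R^\pp(X_t)\d l_t$. Let $Q^\RR$ be the solution, given by the usual iteration series, of
\begin{equation}\label{VOL}
Q^\RR_{s,t}=\Pi_{s,t}-\int_s^tQ^\RR_{s,r}\,\d\RR_r\,\Pi_{r,t}.
\end{equation}

\begin{lem}\label{L2}
{\rm(i)} $Q^\RR_{s,t}=Q^\RR_{s,r}Q^\RR_{r,t}$; in particular $Q^\RR_{s,t}n_t=0$ for $t\in\ZZ$. If $R\ge-\beta$ on $TM$ and $R^\pp\ge-\beta^\pp$ on $T\pp M$ as quadratic forms, then
$$\|Q^\RR_{s,t}\|\le\e^{\int_s^t\{\beta(X_r)\d r+\beta^\pp(X_r)\d l_r\}}.$$

{\rm(ii)} For another such process $\SS$, $\ Q^\RR_{s,t}=Q^\SS_{s,t}-\int_s^tQ^\RR_{s,r}\,\d(\RR-\SS)_r\,Q^\SS_{r,t}$.

{\rm(iii)} If $Y$ is a continuous semimartingale with $\pi_tY_t=Y_t$ for all $t$, then
$$Q^\RR_{0,t}Y_t=Y_0+\int_0^tQ^\RR_{0,r}(\d Y_r-\d\RR_rY_r).$$
\end{lem}

\begin{proof}
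For finite $J\subset\ZZ$, let $Q^J_{s,t}$ solve $\d Q^J=-Q^J\d\RR$ in $t$, starting from $I$, and be multiplied on the right by $\pi_r$ at each $r\in J\cap[s,t]$. Multiplicativity and (ii) are elementary for $Q^J$. In particular, $Q^J$ solves \eqref{VOL} with $\Pi^{J\cap[s,t]}$ in place of $\Pi_{s,t}$. Let $J$ increase to a dense subset of $\ZZ$ containing the endpoints of all gaps and the contact times among $s,r,t$. The iteration series converges termwise with a summable bound, which gives multiplicativity and (ii).

The norm bound passes to the limit in the same way. Indeed, since $Q^\RR_{s,r}n_r=0$, we may first redefine $R^\pp N=-\beta^\pp N$ without changing $Q^\RR$.

For (iii), let $J_k$ consist of the first contact times after $j2^{-k}$, $j\ge0$. These are stopping times. The jumps of $Q^{J_k}$ do not affect $Q^{J_k}Y$, so (iii) holds for $Q^{J_k}$. By Lemma \ref{L1}, $\Pi^{J_k\cap[s,t]}\to\Pi_{s,t}$ for all $s<t$, except possibly when $s>0$ is the left endpoint of a gap. These countably many values are null for $\d\RR$, so $Q^{J_k}_{0,t}\to Q^\RR_{0,t}$ for every $t$. Dominated convergence for stochastic integrals completes the proof.
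\end{proof}

From now on $R=\Ric_Z$, $R^\pp=\II$ and $Q=Q^\RR$. Put $\tilde D_sF=\sum_{t_i>s}Q_{s,t_i}\nn_if$. By \eqref{VOL},
\begin{equation}\label{DD}
\tilde D_sF=D_sF-\int_s^TQ_{s,r}\,\d\RR_r\,D_rF .
\end{equation}
Under (1), therefore, $\|Q_{s,t}\|\le\e^{A_t-A_s}$ and $|\tilde D_sF|\le\Gamma_s(F)$.

We shall argue by induction on $m$, taking $c=0$ and using the following notation. Let $F^y=f(y,X_{t_2-t_1},\dots,X_{t_m-t_1})$ and $h(y)=\E_yF^y$. By (S1), $h\in C_0^1(M)$, and
\begin{equation}\label{IND}
\E_xF=P_{t_1}h(x),\qquad\nn h(y)=\E_y[\nn_1f(y,X_{t_2-t_1},\dots)]+\nn_z\E_zF^y\big|_{z=y}.
\end{equation}

\begin{lem}[cf.\ \cite{H,W}]\label{L3}
If $M$ is compact and $f\in C^1(M^m)$, then $\nn_x\E_xF=\E_x\tilde D_0F$.
\end{lem}

\begin{proof}
By \eqref{IND} and multiplicativity, it suffices to take $m=1$. First let $Z$ and $f$ be smooth, with $f$ Neumann. Put $u_s=P_{t-s}f$ and $Y_s=\nn u_s(X_s)$. Differentiating $Nu_s=0$ along $\pp M$ shows that $\nn_N\nn u_s-\II\nn u_s$ is normal. By the Weitzenb\"ock and It\^o formulas, $\d Y-\d\RR\,Y$ is then a martingale differential plus a multiple of $n_s\d l_s$. Lemma \ref{L2} and (S3) show that $Q_{0,s}Y_s$ is a martingale, which gives the formula.

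In general, approximate $Z$ in $C^1$ by smooth fields. Approximate $f$ uniformly by smooth Neumann functions whose gradients converge boundedly in the interior. The left-hand sides converge by the Schauder estimates, which are uniform along the approximation. The right-hand sides converge by Girsanov's theorem, Lemma \ref{L2}(ii) and (S3).
\end{proof}

The next three lemmas replace \eqref{DE}. The first uses a cut-off by the uniform distance, as in \cite{CW}. Fix a smooth $\chi:\R\to[0,1]$ with $\chi=1$ on $(-\infty,1]$, $\chi=0$ on $[2,\infty)$ and $|\chi'|\le2$.

\begin{lem}\label{L4}
Let $h\in C_0^1(M)$ and $\E_x|Q_{0,t}\nn h(X_t)|<\infty$. Suppose that for each $s\in(0,t)$,
\begin{equation}\label{SUP}
\E_y\Big[\sup_{r\le s}\|Q_{0,r}\|\,1_{\supp h}(X_s)\Big]<\infty\quad\text{for a.e. }y .
\end{equation}
Then $\nn P_th(x)=\E_x[Q_{0,t}\nn h(X_t)]$.
\end{lem}

\begin{proof}
Fix $s<t$ and $R>0$, and take a compact model around $\{\rho\le2R\}$. On it, apply Lemma \ref{L3} to $h(X_s)\chi_k$, where
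$$\chi_k=\chi\Big(\frac1{kR}\log\sum_{j=1}^k\e^{k\rho(X_{js/k})}\Big).$$
The norms of the $k$ partial gradients of $\chi_k$ sum to at most $2/R$, and they vanish unless $\max_j\rho(X_{js/k})\le2R$. As $k\to\infty$, $\chi_k\to\chi_\infty:=\chi(R^{-1}\sup_{r\le s}\rho(X_r))$. Put $u_R(s,y)=\E_y[h(X_s)\chi_\infty]$. The gradients given by Lemma \ref{L3} are uniformly bounded, so they converge weakly to $\nn u_R$. Hence, for a.e.\ $y\in\{\rho<R\}$,
$$\big|\nn u_R(s,y)-\E_y[\chi_\infty Q_{0,s}\nn h(X_s)]\big|\le\frac2R\,\E_y\Big[|h(X_s)|\sup_{r\le s}\|Q_{0,r}\|\Big].$$
In the limit only paths in $\{\rho\le2R\}$ contribute, so we have written this inequality on $M$ itself.

By the strong Markov property, $u_R$ solves the heat equation on $\{\rho<R\}$, and $u_R(s,\cdot)\to P_sh$ boundedly as $R\to\infty$. By (S1) and \eqref{SUP}, $\nn P_sh(y)=\E_y[Q_{0,s}\nn h(X_s)]$ for a.e.\ $y$. Since $X_\vv$ has a density, it follows that
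\begin{equation}\label{BLU}
\E_x\big(Q_{0,t}\nn h(X_t)\,\big|\,\F_\vv\big)=Q_{0,\vv}\nn P_{t-\vv}h(X_\vv),\qquad 0<\vv<t .
\end{equation}
Let $\vv\to0$. The left-hand side tends to the expectation, because $\F_{0+}$ is trivial. The right-hand side tends to $\pi_0\nn P_th(x)=\nn P_th(x)$.
\end{proof}

\begin{lem}\label{L5}
Assume $(1)$. Let $\eta\not\equiv0$ be a continuous vector field. If, for some $x$ and $0<s<t$,
$$\int_s^t|\Pi_{r,t}\eta(X_t)|\,\d A_r=0\quad\P_x\text{-a.s.},$$
then $\Ric_Z\equiv0$ and $\II\equiv0$.
\end{lem}

\begin{proof}
Choose an interior point $z$ with $\eta(z)\ne0$. The parallel translates of $\eta(z)$ along smooth interior curves span a non-zero parallel subbundle $H$ over the interior. It extends to a parallel subbundle over $M$.

Let $u\in(s,t)$ be rational, and work on $\{u<\zeta\}$. The subspace $\{w:\int_s^u|\Pi_{r,u}w|\,\d A_r=0\}$ is $\F_u$-measurable and contains $\Pi_{u,t}\eta(X_t)$ almost surely. So it contains the support of the conditional law of this vector given $\F_u$. Apply the Stroock--Varadhan support theorem \cite[Section VI.8]{IW} to the horizontal diffusion along interior curves, removing $Z$ locally by Girsanov's theorem. It shows that this support contains every parallel translate of $\eta(z)$ to $X_u$. Hence the subspace contains $H_{X_u}$.

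Thus, for $\d A$-a.e.\ $r\in(s,t\wedge\zeta)$, we have $\Pi_{r,u}H_{X_u}=0$ for all rational $u\in(r,t\wedge\zeta)$. Letting $u\downarrow r$ gives $\pi_rH_{X_r}=0$. By (S1) and continuity, $K\equiv0$, and $H=\R N$ on $\{\si>0\}$. On this open subset of $\pp M$ the field $N$ is therefore parallel, so $\II=0$ there. The rest follows from (1).
\end{proof}

\begin{lem}\label{L6}
Let $B_t=\int_0^t\{\beta(X_r)\d r+\beta^\pp(X_r)\d l_r\}$, with $\beta,\beta^\pp$ continuous. Suppose $\E_{x_0}[\e^{B_{T_0}}1_O(X_{T_0})]<\infty$ for some $x_0$, $T_0>0$ and open $O\neq\emptyset$. Let $x\in M$, let $C$ be compact, and let $\tau$ be the exit time from a small ball around $x$. Then, as $t\to0$,
$$\E_x[\e^{B_t}1_C(X_t);\tau\le t]=O(t^k)\quad\text{for all }k .$$
\end{lem}

\begin{proof}
Take a non-zero $g\in C_0^\infty(M)$ with $0\le g\le1_O$, and put $V(t,y)=\E_y[\e^{B_t}g(X_t)]$. Killing $X$ outside an exhausting sequence of domains represents $V$ as an increasing limit of positive weak solutions of
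$$\pp_tV=LV+\beta V,\qquad NV+\beta^\pp V=0 .$$
These satisfy the local parabolic Harnack inequality \cite{AS} up to $\pp M$. Indeed, after flattening the boundary and even reflection, the boundary term becomes a bounded lower-order term in divergence form. Since $V(T_0,x_0)<\infty$, the function $V$ is locally bounded on $(0,T_0)\times M$ and locally bounded away from zero.

In particular $1_C\le cV(T_0/4,\cdot)$ for some $c$. Hence $\E_y[\e^{B_t}1_C(X_t)]\le cV(t+T_0/4,y)$, which is bounded for $t\le T_0/4$ and $y$ in the closed ball. By the strong Markov property, the quantity in the lemma is at most a constant times $\E_x[\e^{B_\tau};\tau\le t]$. Now use the Schwarz inequality, (S2) and (S3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Steps (a)--(c) prove the direct implications, and steps (d)--(e) prove the converse.

\medskip\noindent{\bf(a)} \emph{Under $(1)$, if $\E_x\Gamma_0(F)<\infty$, then $\nn_x\E_xF=\E_x\tilde D_0F$.}

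By Lemma \ref{L3} we may assume that $M$ is non-compact. We use induction on $m$, the case $m=0$ being empty. The Markov property at $t_1$ shows that $\E_y\Gamma_0(F^y)<\infty$ for a.e.\ $y$. So the induction hypothesis and \eqref{IND} give
\begin{equation}\label{COND}
\E_x(\nn_1f+\tilde D_{t_1}F\,|\,\F_{t_1})=\nn h(X_{t_1}),\qquad\E_x(\tilde D_0F|\F_{t_1})=Q_{0,t_1}\nn h(X_{t_1}).
\end{equation}
The last variable is integrable. By Lemma \ref{L4}, it remains to check \eqref{SUP} for $s<t_1$. We may assume $\nn h\not\equiv0$, since otherwise $h\equiv0$.

For $s<t_1$, define $g_s\ge0$ by
$$g_s(X_s)=\E_x\Big(\int_s^T|D_rF|\,\e^{A_r-A_s}\d A_r\,\Big|\,\F_s\Big).$$
Then $\E_x[\e^{A_s}g_s(X_s)]\le\E_x\Gamma_0(F)<\infty$. There are two cases.

Suppose that no $g_s$ vanishes almost everywhere. Given $s''<t_1$, choose $s''<s'<s<t_1$. The function $P_{s-s'}(g_s\wedge1)$ is positive and continuous, and $A$ is increasing. Hence $\E_x[\e^{A_{s'}}1_C(X_{s'})]<\infty$ for every compact $C$. Conditioning at time $s'-s''$ gives $\E_y[\e^{A_{s''}}1_C(X_{s''})]<\infty$ for a.e.\ $y$. This is \eqref{SUP} at time $s''$.

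Suppose instead that some $g_s$ vanishes almost everywhere. Then $\int_s^T|D_rF|\,\d A_r=0$ almost surely, so $\tilde D_{t_1}F=D_{t_1}F$ by \eqref{DD}. For $r<t_1$, \eqref{COND} gives $\E_x(D_rF|\F_{t_1})=\Pi_{r,t_1}\nn h(X_{t_1})$. By Jensen's inequality, Lemma \ref{L5} applies to $\eta=\nn h$. So $Q=\Pi$ is a contraction, and \eqref{SUP} is trivial.

\medskip\noindent{\bf(b)} $(1)\Rightarrow(2),(3)$. We may assume that the right-hand side in question is finite. Then $\E_x\Gamma_0(F)<\infty$, where $F=f(X_T)$ in the case of (2). So (a) applies. Statement (3) follows from $|\tilde D_0F|\le\Gamma_0(F)$ and Jensen's inequality. Statement (2) follows from $\|Q_{0,T}-\Pi_{0,T}\|\le\e^{A_T}-1$.

\medskip\noindent{\bf(c)} \emph{$(3)$ with $q=1$ implies $(4)$, and $(4)$ implies $(5)$.} We follow the martingale argument of \cite{CHL,N}. The martingale $G_s$ is bounded and continuous, and it is constant after $\zeta$. For $s<\zeta$ different from the $t_i$, (S1) and It\^o's formula give $\d G_s=\sqrt2\<\xi_s,\d W_s\>$. Here $\xi_s$ is the gradient at $y=X_s$ of the $\P_y$-expectation of the functional obtained from $F^2$ by freezing the past and shifting time by $s$. Since $\Gamma_s(F^2)=2|F|\Gamma_s(F)$, statement (3) gives
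$$|\xi_s|^2\le4\,\E_x\big(|F|\Gamma_s(F)\,\big|\,\F_s\big)^2\le4G_s\,\E_x\big(\Gamma_s(F)^2\,\big|\,\F_s\big).$$
Apply It\^o's formula to $(G_s+\delta)\log(G_s+\delta)$ and let $\delta\to0$. This proves (4). Applying (4) to $1+\delta F$ and letting $\delta\to0$ gives (5); this last step is equally valid with $\Lambda_{s,2}$.

\medskip\noindent{\bf(d)} \emph{A local inequality.} Fix $x$ and unit vectors $v,w\in T_xM$, tangent to $\pp M$ if $x\in\pp M$. Put $a=v-w$. Choose Neumann functions $f,g\in C_0^\infty(M)$, supported near $x$, with
$$\nn f(x)=w,\qquad\nn g(x)=a,\qquad g(x)=0 .$$
If $x$ is interior, require also $\Hess_f(x)=0$. Let $\tau$ be the exit time from a small ball around $x$, and put $\eta=a+\Pi_{0,T}\nn f(X_T)$. We claim that each of (2), (3), (5), with $q=2$ in the last case, implies under (I$_q$) that
\begin{equation}\label{STAR}
|a+\nn P_Tf(x)|^q\le\E_x\Big[\e^{(q-1)A_T}\big(|\eta|^q+(\e^{A_T}-1)|\nn f(X_T)|^q\big);\tau>T\Big]+o(T).
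\end{equation}
For (2), use H\"older's inequality on $\{\tau>T\}$, and Lemma \ref{L6} with $B=qA$ on the complement.

For (3) and (5) we may use the weaker forms with $\Lambda$. As in \cite{N,WW}, we test with a two-point function. Take a Neumann function $\phi\in C_0^\infty(M)$ equal to $1$ on the ball and on $\supp f$. Put
$$F=g(X_\vv)\phi(X_{T+\vv})+\phi(X_\vv)f(X_{T+\vv})\in\F C^\infty_{T+\vv}.$$
Then $\E_x(F|\F_\vv)=h(X_\vv)$, where $h=gP_T\phi+\phi P_Tf$ is a Neumann function in $C_0^2(M)$. Moreover $\nn h(x)=a+\nn P_Tf(x)+o(T)$. As $\vv\to0$,
$$\nn P_\vv h(x)\to\nn h(x),\qquad\frac{\Var_x h(X_\vv)}{2\vv}\to|\nn h(x)|^2 .$$
The first limit follows from \eqref{LOC} and Lemma \ref{L3}, and the second from Dynkin's formula for $h$ and $h^2$. Applying (3), or (5) with $t=\vv$, we obtain
$$|\nn h(x)|^q\le\limsup_{\vv\to0}\ \sup_{s<\vv}\E_x\Lambda_{s,q}(F).$$
Now $\Lambda_{s,q}(F)\le C\e^{qA_{T+\vv}}1_{\supp\phi}(X_{T+\vv})$. By Lemma \ref{L6}, the event $\{\tau\le T+\vv\}$ contributes $O((T+\vv)^2)$. On its complement, $|D_rF|\le|\nn f(X_{T+\vv})|$ for $r\ge\vv$, and
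$$D_sF=\Pi_{s,\vv}\nn g(X_\vv)+\Pi_{s,T+\vv}\nn f(X_{T+\vv})\to\eta\quad\text{uniformly in }s<\vv .$$
To see this convergence, note that $X_T\notin\pp M$ almost surely. If $x\in\pp M$, choose contact times $r_\vv>\vv$ tending to $0$. Then $\Pi_{0,T}-\Pi_{s,T}=(\Pi_{0,r_\vv}-\Pi_{s,r_\vv})\Pi_{r_\vv,T}\to0$ by \eqref{SHORT}. Dominated convergence, justified by (S3), now gives \eqref{STAR}.

\medskip\noindent{\bf(e)} \emph{\eqref{STAR} implies $(1)$.} By (S2) and (S3), we may pass to a compact model and drop the restriction $\tau>T$, at the cost of an error $o(T)$. Set
$$(\theta,\kappa,\mathsf R)=\begin{cases}(T,\ K(x),\ \Ric_Z(x)),&x\notin\pp M,\\(\E_xl_T,\ \si(x),\ \II(x)),&x\in\pp M.\end{cases}$$
By (S3), $\E A_T=\kappa\theta+o(\theta)$ and $\|A_T\|_{L^p}=O(\theta)$ for all $p$. Lemma \ref{L2}(iii), with $Y_r=\nn f(X_r)$ and $\RR=0$, gives $\eta-v=\int_0^T\Pi_{0,r}\d Y_r$. By the Burkholder--Davis--Gundy inequality, $\|\eta-v\|_{L^p}=O(\theta)$ for all $p$; at an interior point we use $\Hess_f(x)=0$ here. Taylor expansion at the unit vector $v$ shows that the right-hand side of \eqref{STAR} equals
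$$1+q\<v,\E\eta-v\>+q\kappa\theta+o(\theta).$$
On the other hand, Lemma \ref{L3} and \eqref{VOL} give
$$a+\nn P_Tf(x)=\E\eta-\E\int_0^TQ_{0,r}\,\d\RR_r\,\Pi_{r,T}Y_T=\E\eta-\theta\,\mathsf Rw+o(\theta).$$
The last step holds because, by \eqref{SHORT} and (S3), $Q_{0,r}\to\pi_0$ and $\Pi_{r,T}Y_T\to w$ uniformly in $r\le T$ and in every $L^p$. By convexity of $|\cdot|^q$, the left-hand side of \eqref{STAR} is at least
$$1+q\<v,\E\eta-v\>-q\theta\<v,\mathsf Rw\>+o(\theta).$$
Thus $-\<v,\mathsf Rw\>\le\kappa$. Since $v$ and $w$ are arbitrary, $\|\mathsf R\|\le\kappa$.
\end{proof}

\section{Extension of Theorem \ref{T1}}

We now centre the bounds at arbitrary tensors; scalar centres were used in \cite{CT1,CT2,Wu}. Let $S$ and $S^\pp$ be continuous fields of endomorphisms of $TM$ and $T\pp M$. Let $k,k^\pp$ be continuous functions with $S\ge k$ and $S^\pp\ge k^\pp$ as quadratic forms. Consider
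\begin{equation}\tag{$1'$}
\|\Ric_Z-S\|\le K,\qquad\|\II-S^\pp\|\le\si .
\end{equation}
If $S$ is the antisymmetric part of $\Ric_Z$ plus $kI$, and $S^\pp=k^\pp I$, then $(1')$ is the pinching of quadratic forms
$$k-K\le\Ric_Z\le k+K,\qquad k^\pp-\si\le\II\le k^\pp+\si .$$
For $k=k^\pp=0$ this is the curvature condition of \cite{WW}.

Put $\d\SS_t=S(X_t)\d t+S^\pp(X_t)\d l_t$ and
$$B_t=\int_0^t\{(K-k)(X_r)\d r+(\si-k^\pp)(X_r)\d l_r\}.$$
Define $B^+$ in the same way from the positive parts of $K-k$ and $\si-k^\pp$. Let $D'_sF=\sum_{t_i>s}Q^\SS_{s,t_i}\nn_if$ and
$$\Gamma'_s(F)=|D'_sF|+\int_s^T|D'_rF|\,\e^{B_r-B_s}\d A_r .$$
Let $(2')$--$(5')$ be the statements (2)--(5) with $\Pi$, $\e^{A_T}-1$ and $\Gamma$ replaced by $Q^\SS$, $\e^{B_T}(1-\e^{-A_T})$ and $\Gamma'$ respectively.

\begin{thm}\label{T2}
Let $q\in[1,\infty)$.
\begin{enumerate}
\item[{\rm(i)}] If $Z=\nn V$ for some $V\in C^2(M)$, then $(1')$ implies $(2')$--$(5')$, with no further assumption. For general $Z$, the implication holds at every horizon $T$ for which
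\begin{equation}\label{H}
\E_x\Big[\sup_{s\le t}\e^{B_s}1_C(X_t)\Big]<\infty\quad\text{for all $x\in M$, $t\le T$ and compact $C$}.
\end{equation}
\item[{\rm(ii)}] For any $Z$, $(2')$ implies $(1')$ if $({\rm I}_q)$ holds with $B$ in place of $A$. So does $(3')$ if $({\rm I}_q)$ holds for $B^+$, and so does each of $(4')$, $(5')$ if $({\rm I}_2)$ holds for $B^+$.
\item[{\rm(iii)}] On $M=\mathbb C$ with $Z(z)=z^3$, there are smooth $K$ and $k$ such that $(1')$ holds with $S=kI$, but each of $(2')$--$(5')$ fails, for every $q$ and $T$.
\end{enumerate}
\end{thm}

The moment condition of \cite[Theorem 1.2]{Wu} at time $T$ implies \eqref{H}, and it implies the hypotheses of (ii) for $q\le2$. We do not claim that \eqref{H} is necessary for non-gradient drifts.

Without boundary, the one-point derivative formula used for $Z=\nn V$ is a known consequence of Gaffney's cut-off argument; see \cite{DT}. The diffusion in (iii) is non-explosive \cite{HM}, but its flow is not strongly complete \cite{LS}. The relevance of strong completeness to derivative formulas goes back to Li \cite{Li}. Neither fact is used below.

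\begin{proof}
Lemma \ref{L2} gives $\|Q^\SS_{s,t}\|\le\e^{(B-A)_t-(B-A)_s}$, and hence
\begin{equation}\label{GB}
\Gamma'_s(F)\le\sum_{t_i>s}\e^{B_{t_i}-B_s}|\nn_if| .
\end{equation}
Under $(1')$ it also gives
$$\|Q_{s,t}\|\le\e^{B_t-B_s},\qquad|\tilde D_sF|\le\Gamma'_s(F),\qquad\|Q_{0,T}-Q^\SS_{0,T}\|\le\e^{B_T}(1-\e^{-A_T}).$$

\medskip\noindent{\bf(a)} \emph{Proof of {\rm(i)}.} By these bounds and steps (b), (c) of Section 2, it suffices to prove
\begin{equation}\label{DF}
\nn_x\E_xF=\E_x\tilde D_0F\quad\text{whenever }\E_x|\tilde D_0F|<\infty .
\end{equation}
Under \eqref{H}, every term of $\tilde D_0F$ is integrable from every starting point, and \eqref{SUP} holds. So \eqref{DF} follows from Lemma \ref{L4} and \eqref{IND} by induction.

Now let $Z=\nn V$, and let $\|\cdot\|_2$ be the norm in $L^2(\e^V\d x)$. Identify vector fields with $1$-forms. Put $\Omega^R_t=\{t<\zeta,\ \sup_{s\le t}\rho(X_s)\le2R\}$ and $T_t^R\alpha(y)=\E_y[Q_{0,t}\alpha(X_t);\Omega_t^R]$. On a compact model around $\{\rho\le2R\}$, put $\hat T_t\alpha(y)=\hat\E_y[\hat Q_{0,t}\alpha(X_t)]$. With $\chi_R=\chi(\rho/R)$, we claim that for bounded $\alpha$,
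\begin{equation}\label{GAF}
\|T_t^R\alpha\|_2\le\|\alpha\|_2,\qquad\|\chi_R(\hat T_t\alpha-T^R_t\alpha)\|_2^2\le32\,tR^{-2}\|\alpha\|_2^2 .
\end{equation}
By approximation, as in Lemma \ref{L3}, we may assume that $V$ is smooth, and that $\alpha$ is smooth and supported in the interior of $\hat M$. Let $\Box=\d\delta+\delta\d$ be the weighted Hodge Laplacian on $\hat M$, with the absolute boundary conditions $\iota_N\alpha=0$, $\iota_N\d\alpha=0$. These conditions say that $\alpha$ is tangential and $\nn_N\alpha-\II\alpha$ is normal. Take a smooth $\psi\ge0$ with $\{\psi>0\}=\{\rho>2R\}$. For $\lambda\ge0$, the martingale argument of Lemma \ref{L3} gives
$$\alpha^\lambda_t(y):=\e^{-t(\Box+\lambda\psi)}\alpha(y)=\hat\E_y\Big[\e^{-\lambda\int_0^t\psi(X_s)\d s}\hat Q_{0,t}\alpha(X_t)\Big].$$
Since $\Box\ge0$, we have $\|\alpha_t^\lambda\|_2\le\|\alpha\|_2$. The difference $w_t=\alpha^0_t-\alpha_t^\lambda$ vanishes at $t=0$ and solves $\pp_tw=-\Box w$ on $\supp\chi_R$. Integration by parts gives
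$$\frac12\frac{\d}{\d t}\|\chi_Rw\|_2^2=-\|\d(\chi_Rw)\|_2^2-\|\delta(\chi_Rw)\|_2^2+\big\||\nn\chi_R|\,w\big\|_2^2\le16R^{-2}\|\alpha\|_2^2 .$$
Letting $\lambda\to\infty$ proves \eqref{GAF}.

The same estimate holds for functions. So for $h\in C_0^1(M)$, $\hat P_th\to P_th$ in $L^2_{\rm loc}$ as $R\to\infty$, and the gradients converge by (S1). By Lemma \ref{L3}, $\nn\hat P_th=\hat T_t\nn h$. Hence $T_t^R\nn h\to\nn P_th$ in $L^2_{\rm loc}$.

Next put $w_R^F(y)=\E_y[\tilde D_0F;\Omega^R_{t_m}]$. We show that
\begin{equation}\label{L2C}
w_R^F\to\nn\E_\cdot F\quad\text{in }L^2_{\rm loc}.
\end{equation}
First let $f=f_1\otimes\dots\otimes f_m$, and put $F'=\prod_{i\ge2}f_i(X_{t_i-t_1})$. The Markov property gives
$$w_R^F=T^R_{t_1}\Big(\E_\cdot[F';\Omega^R_{t_m-t_1}]\,\nn f_1+f_1w_R^{F'}\Big).$$
By induction, the form in parentheses converges in $L^2$ to $\nn(f_1\E_\cdot F')$. The contraction property in \eqref{GAF} and the one-point case then give \eqref{L2C}. They also give $\|w_R^F\|_2\le C\prod_i\|f_i\|_{C^1}$, where $C$ depends only on $m$ and the supports. By a partition of unity and Fourier series, any $f\in C_0^\infty(M^m)$ is a sum of such tensor products, supported in one compact set, with $\sum\prod_i\|f_i\|_{C^1}<\infty$. So \eqref{L2C} holds in general.

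Finally, let $\E_x|\tilde D_0F|<\infty$ and $\vv<t_1$. Apply \eqref{L2C} to the functional shifted by $\vv$, and use dominated convergence. With $h$ as in \eqref{IND}, this gives
$$\E_x(\tilde D_0F|\F_\vv)=Q_{0,\vv}\nn P_{t_1-\vv}h(X_\vv).$$
Letting $\vv\to0$ as after \eqref{BLU} proves \eqref{DF}.

\medskip\noindent{\bf(b)} \emph{Proof of {\rm(ii)}.} Repeat steps (d) and (e) of Section 2 with $\eta=a+Q^\SS_{0,T}\nn f(X_T)$. The integrand of $(2')$ is at most $C(1+\e^{qB_T}1_{\supp f}(X_T))$. For the two-point function, \eqref{GB} gives $\Gamma'_s(F)\le C\e^{B^+_{T+\vv}}1_{\supp\phi}(X_{T+\vv})$. So Lemma \ref{L6} applies, with $qB$ and $qB^+$ respectively. Since $Q^\SS$ is multiplicative and satisfies \eqref{SHORT}, we obtain \eqref{STAR} with $|\nn f(X_T)|^q$ multiplied by $\e^{q(B_T-A_T)}$. This factor tends to $1$ in every $L^p$, so it does not change the expansion.

By Lemma \ref{L2}(iii), $\eta-v=\int_0^TQ^\SS_{0,r}(\d Y_r-\d\SS_rY_r)$, which is again $O(\theta)$ in every $L^p$. Use Lemma \ref{L2}(ii) in place of \eqref{VOL}. Step (e) then gives $\|\mathsf R\|\le\kappa$, where now $\mathsf R=(\Ric_Z-S)(x)$ or $(\II-S^\pp)(x)$.

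\medskip\noindent{\bf(c)} \emph{Proof of {\rm(iii)}.} Here $\Ric_Z$ is multiplication by $-3\bar z^2$. Take
$$K=9|z|^4+1,\qquad k=9|z|^4-3\,\mathrm{Re}\,z^2 .$$
Then $\|\Ric_Z-kI\|^2=81|z|^8+9(\mathrm{Im}\,z^2)^2\le K^2$, so $(1')$ holds. The function $\Phi=(1+|z|^2)^{-3q/2}$ satisfies
$$L\Phi+q(K-k)\Phi=\Delta\Phi+q\Big(1+\frac{3\,\mathrm{Re}\,z^2}{1+|z|^2}\Big)\Phi\le C\Phi .$$
Hence $\E_z[\e^{qB_t}|\nn f(X_t)|^q]\le C\Phi(z)$ for $f\in C_0^\infty(\mathbb C)$ and $t\le T$. By \eqref{GB}, either of $(2')$, $(3')$ would imply
\begin{equation}\label{DECAY}
|\nn P_Tf(z)|\le C(1+|z|)^{-3}.
\end{equation}
So would $(5')$, and therefore $(4')$. Indeed, for $F=f(X_T)$ and $q=2$, statement $(5')$ gives $\int_0^t\E_z|\nn P_{T-s}f|^2(X_s)\,\d s\le C\int_0^tP_s\Phi(z)\,\d s$; divide by $t$ and let $t\to0$.

Choose $f\not\equiv0$ with $f(\bar z)=-f(z)$ and $f\ge0$ on the upper half-plane. The diffusion is invariant under conjugation. So $P_tf$ vanishes on $\R$, and on the upper half-plane it is the expectation of $f$ for the process killed on $\R$, which is strictly positive. Integrating \eqref{DECAY} along a quarter circle gives $P_Tf(\mathrm iy)\to0$ as $y\to\infty$. We show that this is impossible.

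Write $z=x+\mathrm iy$, so that $Z=(x^3-3xy^2,\ 3x^2y-y^3)$. In the strip $\{|x|<1,\ y>y_0\}$ with $y_0\ge2$,
$$Ly\le0,\qquad L(x^2)\le2,\qquad L(-1/y)\le-y_0/4 .$$
Start at $\mathrm iy$ with $y>y_0$, and let $\tau$ be the exit time from the strip. The first inequality rules out explosion before $\tau$. The third gives $\E\tau\le4y_0^{-2}$. The second then bounds the probability of leaving through the vertical sides by $8y_0^{-2}$.

Fix $y_0$ large. Then, for every $y>y_0$, with probability at least $\frac12$ the process leaves the strip through the segment $\Sigma=[-1,1]+\mathrm iy_0$ before time $T/2$. The strong Markov property gives
$$P_Tf(\mathrm iy)\ge\tfrac12\min\{P_tf(z):T/2\le t\le T,\ z\in\Sigma\}>0\quad\text{for all }y>y_0,$$
which is the desired contradiction.
\end{proof}

\end{document}
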